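# A short proof of the dichotomy for symmetric Boolean PCSPs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Promise Constraint Satisfaction Problem (PCSP) asks to tell instances satisfiable under strict constraints from instances unsatisfiable even under relaxed ones. Brakensiek and Guruswami [SODA'18] classified the symmetric Boolean PCSPs in which variables can be negated. Ficak, Kozik, Olšák and Stankiewicz [ICALP'19] extended the classification to all symmetric Boolean templates.

We give a short proof of the latter theorem. Apart from one general algorithm and one general hardness criterion, it rests on two elementary arguments. The first extracts an xor or a min from a polymorphism which takes the value 1 on many disjoint sets. The second is a covering property of Boolean functions, proved by a Euclidean algorithm.

## 1 Introduction

A Constraint Satisfaction Problem (CSP) asks for an assignment of values to variables that obeys a list of constraints. If the constraints come from a fixed finite template, the problem is in P or NP-complete. Schaefer [9] proved this for the Boolean domain, and Bulatov [7] and Zhuk [10] for all finite domains.

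In the promise version every constraint has a strict and a relaxed form. For example, one may be asked to tell $k$-CNF formulas in which $g$ literals of every clause can be satisfied from unsatisfiable ones. Austrin, Guruswami and Håstad [1] showed that this is tractable for $g/k\ge 1/2$ and NP-hard otherwise. Brakensiek and Guruswami [4] generalized their result to all symmetric Boolean templates with negation. Ficak, Kozik, Olšák and Stankiewicz [8] then obtained the dichotomy without assuming negation.

The general tools have improved since. A single algorithm handles all the tractable cases [5]. Brandts, Wrochna and Živný [6] gave a hardness criterion in terms of chains of minors, and Barto and Kozik [3] proved it without the PCP theorem. The difficult part of [8], however, is the analysis of polymorphisms, and we know of no other treatment of it. This paper shortens that analysis in three ways.

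- **Fixing sets are not needed.** The proof in [8] finds a small fixing set in every polymorphism. We only need a small 1-set or 0-set. The main induction then concerns arbitrary Boolean functions, with no template and no bound on antichains to carry along.
- **The induction has a trivial base.** In [8] it uses a weakened notion of compatibility, a regrouping of variables in every step, and a separate argument for ratios on both sides of $1/2$. We replace all three by counting the coordinates that are covered once too few.
- **Unbounded antichains form a single case.** In [8] an exceptional coordinate causes a case split, which leads to "almost negations" and to a comparison of their images with those of alternating thresholds. We show that the exceptional coordinates can always be absorbed into a 1-set.

Several ingredients are inherited. The division of the proof according to antichains comes from [8]. So do the observation on disjoint unions, the obstructions to thresholds, and the idea of inducting by restriction to a minimal 0-set. Our lists of sets adapt matrices from [8], which build on [1, 4]. The two obstructions to alternating thresholds are due to [4]. The pigeonhole argument in Section 5 is the "smug set" argument of [6]. We quote Lemmas 2 and 4, which hold for all finite templates, and prove everything else.

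Section 2 recalls the definitions. Section 3 states the theorem and settles tractability, and Section 4 fixes notation. Section 5 derives hardness from a structure theorem. Section 6 reduces that theorem to three propositions and proves the first one. The other two are proved in the appendices.

## 2 Basic definitions

We write $[n]=\{1,\dots,n\}$. A *template* $\Gamma=(\mathbf A,\mathbf B)$ is a pair of finite relational structures of the same finite signature such that $\mathbf A$ maps homomorphically to $\mathbf B$. The problem $\mathrm{PCSP}(\Gamma)$ is to accept the structures that map to $\mathbf A$ and reject those that do not map to $\mathbf B$. A template is *Boolean* if both domains are $\{0,1\}$. It is *symmetric* if all its relations are invariant under permuting coordinates.

A *polymorphism* is a homomorphism $\mathbf A^n\to\mathbf B$, and $\mathrm{Pol}(\Gamma)$ is the set of all polymorphisms. For $\pi:[n]\to[m]$ we write $f\xrightarrow{\pi}g$, and call $g$ a *minor* of $f$, if
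$$g(x_1,\dots,x_m)=f(x_{\pi(1)},\dots,x_{\pi(n)}).$$
Minors of polymorphisms are polymorphisms. In a *chain of minors* $f_0\to f_1\to\dots\to f_\ell$, the composite map from the coordinates of $f_s$ to those of $f_t$ is denoted $\pi_{s,t}$, with $\pi_{s,s}$ the identity.

## 3 Main theorem and tractability

The theorem involves the following families of Boolean functions.

- $\mathrm{Max}$ and $\mathrm{Min}$ consist of the maxima and the minima of all arities.
- $\mathrm{Xor}$ consists of the sums modulo 2 of an odd number of variables.
- $\mathrm{AT}$ consists of the *alternating thresholds*. The one of arity $2m+1$ equals 1 exactly when $x_{m+1}+\dots+x_{2m+1}-x_1-\dots-x_m\ge1$.
- $\mathrm{THR}_q$, for rational $0<q<1$, consists of the *$q$-thresholds*. There is one for each arity $n$ with $qn\notin\mathbb Z$, and it equals 1 exactly when $x_1+\dots+x_n>qn$.

We call these the *basic families*. The *negation* of a family $F$ is $\{1-f: f\in F\}$.

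**Theorem 1** (Ficak, Kozik, Olšák, Stankiewicz [8]). *Let $\Gamma$ be a symmetric Boolean template. If $\mathrm{Pol}(\Gamma)$ contains a constant, or includes a basic family or the negation of one, then $\mathrm{PCSP}(\Gamma)$ is solvable in polynomial time. Otherwise it is NP-complete.*

As in [8], tractability comes from a known algorithm.

**Lemma 2** ([5, Theorem 3]). *Let $\Gamma$ be a template. Suppose that for every $w$ some polymorphism has its coordinates partitioned into blocks of size at least $w$ and is invariant under permutations within each block. Then $\mathrm{PCSP}(\Gamma)$ is solvable in polynomial time.*

A constant polymorphism has constant minors of all arities. Each of $\mathrm{Max}$, $\mathrm{Min}$, $\mathrm{Xor}$ and $\mathrm{THR}_q$ contains symmetric functions of arbitrarily large arity. Alternating thresholds have two blocks, of sizes $m$ and $m+1$. Negation preserves these symmetries, so Lemma 2 gives the first half of Theorem 1.

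## 4 The notation for symmetric Boolean PCSPs

We identify a tuple in $\{0,1\}^n$ with the set of its 1-coordinates and put $\overline X=[n]\setminus X$. Following [8], a set $X$ is a *1-set* of $f$ if $f(X)=1$, and a *0-set* of $f$ if $f(\overline X)=0$. A set can be both or neither. The word "minimal" always refers to inclusion. If $f\xrightarrow{\pi}g$, then $\pi^{-1}$ takes 1-sets of $g$ to 1-sets of $f$, and 0-sets to 0-sets.

A function $f$ is *idempotent* if $f(\emptyset)=0$ and $f([n])=1$. It is *$N$-flat* if it has no 1-set and no 0-set with at most $N$ elements. Equivalently, the complement of every set with at most $N$ elements is both a 1-set and a 0-set. An $N$-flat function is idempotent and has arity greater than $N$.

**Lists.** Lists of sets may contain repetitions. The *multiplicity* of a coordinate in a list is the number of entries containing it. We describe corresponding $k$-ary relations of $\mathbf A$ and $\mathbf B$ by $[I,J,k]$, where $I$ and $J$ are their sets of Hamming weights. An $n$-ary function $f$ is then a polymorphism exactly when every $[I,J,k]$ of $\Gamma$ satisfies:

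> $(\ast)$ If all multiplicities in a list of $k$ subsets of $[n]$ belong to $I$, then the number of entries that are 1-sets of $f$ belongs to $J$.

**Covers.** An *$(a,b)$-cover* is a list of $a+b$ sets in which every coordinate has multiplicity $a$. In an *$(a,b)$-cover with defect $\delta$*, exactly $\delta$ coordinates have multiplicity $a-1$ instead. Appending $[n]$ turns an $(a,b)$-cover into an $(a+1,b)$-cover with the same defect.

**Duality.** The *dual* of $f$ is $f^*(X)=1-f(\overline X)$. Its 1-sets are the 0-sets of $f$, and vice versa. The dual $\Gamma^*$ of a template replaces every weight $w$ in $I$ and in $J$ by $k-w$. Its polymorphisms are the duals of those of $\Gamma$. Duality preserves idempotency and flatness, exchanges $\mathrm{Max}$ with $\mathrm{Min}$, and fixes every member of $\mathrm{Xor}$ and $\mathrm{AT}$.

## 5 The hardness proof

The following theorem contains all we need to know about polymorphisms.

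**Theorem 3.** *Let $\Gamma$ be a symmetric Boolean template such that $\mathrm{Pol}(\Gamma)$ includes no basic family. There is $M$ such that every idempotent polymorphism of $\Gamma$*

1. *has at most $M$ pairwise disjoint 1-sets and at most $M$ pairwise disjoint 0-sets, and*
2. *has a 1-set or a 0-set with at most $M$ elements.*

We combine it with the chain criterion, which builds on [2] and has a PCP-free proof in [3].

**Lemma 4** ([6, Corollary 4.2]). *Let $\Gamma$ be a template and let $M,\ell$ be positive integers. Suppose that each $f\in\mathrm{Pol}(\Gamma)$ is assigned a set $\mathrm{sel}(f)$ of at most $M$ of its coordinates. Suppose also that every chain of minors $f_0\to\dots\to f_\ell$ in $\mathrm{Pol}(\Gamma)$ has indices $s<t$ with $\pi_{s,t}(\mathrm{sel}(f_s))\cap\mathrm{sel}(f_t)\ne\emptyset$. Then $\mathrm{PCSP}(\Gamma)$ is NP-hard.*

*Proof of the second half of Theorem 1.* The problem is in NP, since a homomorphism to $\mathbf A$ is a certificate.

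Let $\Gamma'$ arise from $\Gamma$ by exchanging 0 and 1 in $\mathbf B$ only. Then $\mathrm{Pol}(\Gamma')$ is the negation of $\mathrm{Pol}(\Gamma)$, so Theorem 3 applies to both templates. Take an $M$ that works for both.

The unary minor of any $f\in\mathrm{Pol}(\Gamma)$ is not constant, so exactly one of $f$ and $1-f$ is idempotent. Call it $\hat f$, and let $\mathrm{sel}(f)$ be a 1-set or a 0-set of $\hat f$ with at most $M$ elements.

Consider a chain $f_0\to\dots\to f_{2M}$. Its members have the same unary minor, so $\hat f_0\to\dots\to\hat f_{2M}$ is a chain with the same maps. Each of the $2M+1$ sets $\pi_{0,t}^{-1}(\mathrm{sel}(f_t))$ is therefore a 1-set or a 0-set of $\hat f_0$, and in particular is nonempty. At least $M+1$ of them are of the same kind. Hence two of them, with indices $s<t$, share a coordinate $x$. Then $\pi_{0,t}(x)\in\pi_{s,t}(\mathrm{sel}(f_s))\cap\mathrm{sel}(f_t)$, and Lemma 4 applies. ∎

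## 6 Proof overview

Theorem 3 is vacuous if $\Gamma$ has no idempotent polymorphism. So from now on $\Gamma$ is a symmetric Boolean template that has one. Its unary minor is the identity, which means that **$I\subseteq J$ for every $[I,J,k]$ of $\Gamma$**. Let $K$ be an upper bound on the arities of the relations.

The proof consists of three propositions.

**Proposition 5.** *Suppose that $\mathrm{Pol}(\Gamma)$ includes neither $\mathrm{Max}$ nor $\mathrm{Min}$. There are positive integers $a,b,c,d$ such that:*

1. *no idempotent polymorphism has an $(a,b)$-cover by 1-sets or a $(c,d)$-cover by 0-sets;*
2. *if $\mathrm{Pol}(\Gamma)$ includes no $\mathrm{THR}_q$, then $ac>bd$ or no polymorphism is $K$-flat.*

**Proposition 6.** *Suppose that $\mathrm{Pol}(\Gamma)$ includes none of $\mathrm{Max}$, $\mathrm{Min}$, $\mathrm{AT}$, $\mathrm{Xor}$. Then the number of pairwise disjoint 1-sets, and of pairwise disjoint 0-sets, is bounded over all idempotent polymorphisms.*

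**Proposition 7.** *Let $a,b,c,d,\delta,\varepsilon$ be nonnegative integers with $ac>bd$. There is $N$ such that every $N$-flat Boolean function has an $(a,b)$-cover by 1-sets with defect $\delta$, or a $(c,d)$-cover by 0-sets with defect $\varepsilon$.*

*Proof of Theorem 3.* Item 1 is Proposition 6. Item 2 says that for some $N$ no polymorphism is $N$-flat. Take $a,b,c,d$ from Proposition 5. If $ac\le bd$, then $N=K$ works. Otherwise take $N$ from Proposition 7 with $\delta=\varepsilon=0$. An $N$-flat polymorphism would have one of the two forbidden covers. ∎

*Proof of Proposition 5.* Some max function violates $(\ast)$ for some $[I,J,k]$. The violating list has exactly $j\notin J$ nonempty entries. If $j=0$, all multiplicities are 0, so $0\in I\subseteq J$, which is false. Hence some coordinate has a multiplicity $i\in I$ with $0<i\le j$, and $i\neq j$ because $I\subseteq J$.

Among all $[I,J,k]$ of $\Gamma$ and all $i\in I$, $j\notin J$ with $0<i<j\le k$, choose those maximizing $i/j$. Put $(a,b)=(i,j-i)$. An $(a,b)$-cover by 1-sets of an idempotent polymorphism, padded with $k-j$ empty sets, would violate $(\ast)$. Since $\mathrm{Pol}(\Gamma^*)$ does not include $\mathrm{Max}$ either, we can define $(c,d)$ from $\Gamma^*$ in the same way. This proves item 1.

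For item 2, assume $ac\le bd$ and put $q=a/(a+b)$. Then $c/(c+d)\le 1-q$. Some $q$-threshold, of arity $n$, violates $(\ast)$ for some $[I,J,k]$. The violating list has $j\notin J$ entries of size greater than $qn$, and $k-j$ entries of size less than $qn$.

- Suppose all weights in $I$ are below $j$. By the choice of $(a,b)$ they are at most $qj$. So the entries have total size at most $qjn$, although $j\ge1$ of them are larger than $qn$.
- Suppose all weights $i\in I$ are above $j$. By the choice of $(c,d)$ they satisfy $k-i\le(1-q)(k-j)$. So the complements of the entries have total size at most $(1-q)(k-j)n$, although $k-j\ge 1$ of them are larger than $(1-q)n$.

Both cases are impossible, so $I$ contains weights $i<j<i'$. In particular $0<j<k$. Thus the entries are not all equal, and $I$ contains a weight other than 0 and $k$. We can therefore choose $i,i'$ with $i>0$ or $i'<k$. Flatness is self-dual, so we may assume $i'<k$.

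Suppose that $f$ is a $K$-flat polymorphism. Let $S$ be a minimal 1-set of $f$. Since $|S|>k$, we can split $S$ into $i'-j+1$ nonempty parts. Form a list of $k$ sets from

- $i$ copies of the set of all coordinates and $j-i$ copies of $S$,
- the set $S\setminus P$ for each part $P$, and $k-i'-1$ empty sets.

Multiplicities are $i'$ inside $S$ and $i$ outside. Exactly the first $j$ entries are 1-sets, which contradicts $(\ast)$. ∎

## Appendix A. Proof of Proposition 6

Some alternating threshold $h$ violates $(\ast)$ for some $[I,J,k]$, on a list with exactly $j\notin J$ entries that are 1-sets of $h$. The entries are not all equal, for otherwise idempotency of $h$ would give $j\in I$. So $I$ contains a weight $i$ with $0<i<k$, and $i\ne j$. The proposition and $h$ are self-dual, so we may assume $i<j$.

If $j=k$, then $I\ne\{i\}$. To see this, give the coordinates the signs they have in the definition of $h$. The signs add up to 1. If all multiplicities were $i$, the signed sizes of the $k$ entries would add up to $i<k$, so they could not all be at least 1.

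Fix an idempotent polymorphism $f$ of arity $n$. From now on 1-sets and 0-sets are those of $f$.

**Claim 8.** *Let $X,Y,S_1,\dots,S_K$ be pairwise disjoint 1-sets. Then $X\cup Y$ is not a 1-set.*

*Proof.* Suppose it is.

Let $j<k$, and let $R$ be the complement of $X\cup Y\cup S_1\cup\dots\cup S_{j-i-1}$. Consider the list
$$X,\ Y,\ S_1,\dots,S_{j-i-1},\ R,$$
followed by $i-1$ copies of $[n]$ and $k-j-1$ empty sets. It has $k$ entries, all multiplicities are $i$, and $j+f(R)$ entries are 1-sets. Replacing $X,Y$ by $X\cup Y,\emptyset$ keeps the multiplicities and lowers that count by one. One of the two counts equals $j$, contradicting $(\ast)$.

Let $j=k$. Then $I$ contains two weights $w<w+e$, both smaller than $k$. Write $k-w=te+r$ with $t\ge1$ and $0\le r<e$. Take

- $w$ copies of $[n]$ and $e$ copies of each of $S_1,\dots,S_{t-1}$,
- $r$ copies of each of $X$ and $Y$, and $e-r$ copies of $X\cup Y$.

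These are $k$ entries, all of them 1-sets, and every multiplicity is $w$ or $w+e$. This contradicts $(\ast)$ again. ∎

Take $a,b,c,d$ from Proposition 5. We use the following observation from [8].

> $(\dagger)$ A union of $b$ pairwise disjoint 1-sets is a 0-set. A union of $d$ pairwise disjoint 0-sets is a 1-set.

Indeed, the $b$ sets, the complement of their union and $a-1$ copies of $[n]$ form an $(a,b)$-cover. So that complement is not a 1-set. The second statement is dual.

Call a set *rich* if it contains $L=K+bd$ pairwise disjoint 1-sets.

**Claim 9.** *If $[n]$ is partitioned into a rich set $X$, a 1-set $Y$ and a rich set $Z$, then $f(X\cup Y)\ne f(X)$.*

*Proof.* The two values are not both 1, by Claim 8 and the richness of $Z$.

Suppose both are 0, so that $Z$ and $Z\cup Y$ are 0-sets. Let $W$ be the union of $b(d-1)$ of the $L$ disjoint 1-sets in $X$. By $(\dagger)$, $W$ is a disjoint union of $d-1$ sets that are 0-sets. By $(\dagger)$ again, $Z\cup W$ and $(Z\cup W)\cup Y$ are 1-sets. But $X\setminus W$ still contains $K$ disjoint 1-sets, which contradicts Claim 8. ∎

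Every xor is a minor of each xor of larger arity, and the same holds for minima. So there is $m\ge2$, depending only on $\Gamma$, such that no xor and no min of arity at least $m/2$ is a polymorphism. Suppose that $f$ has $(m+1)(L+1)$ pairwise disjoint 1-sets.

We first partition $[n]$ into rich 1-sets. Arrange the given sets in $m+1$ groups of size $L+1$. In each of the first $m$ groups, Claim 9 shows that the union of the first $L$ sets or the union of all $L+1$ sets is a 1-set. This gives disjoint rich 1-sets $B_1,\dots,B_m$. The set $R$ of the remaining coordinates is rich, as it contains the last group. By Claim 9, $R$ or $R\cup B_m$ is a 1-set. In the first case add $R$ as a new block, and in the second merge it into $B_m$. Either way $[n]$ is partitioned into rich 1-sets $B_1,\dots,B_p$ with $p\ge m$.

Consider the minor $g(T)=f\bigl(\bigcup_{t\in T}B_t\bigr)$, for $T\subseteq[p]$. It is idempotent and equals 1 on singletons. By Claim 9, adding an element to a nonempty $T$ changes the value of $g$ whenever the enlarged set is not $[p]$. Hence
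$$g(T)=|T|\bmod 2\qquad\text{for all } T\ne[p].$$
If $p$ is odd, $g$ is the xor of arity $p$. If $p$ is even, identifying its variables in pairs gives the min of arity $p/2$. Both contradict the choice of $m$.

So $f$ has fewer than $(m+1)(L+1)$ pairwise disjoint 1-sets. By $(\dagger)$ it has fewer than $d(m+1)(L+1)$ pairwise disjoint 0-sets. ∎

## Appendix B. Proof of Proposition 7

We use induction on $a+b+c+d$, proving the statement for all $\delta,\varepsilon$ at once. Note that $a,c\ge1$, and that duality exchanges $(a,b,\delta)$ with $(c,d,\varepsilon)$.

If $b=0$, put $N=\delta$. The complement of any $\delta$-element set, together with $a-1$ copies of $[n]$, is the required cover by 1-sets. The case $d=0$ is dual.

Let $b,d\ge1$. As $ac>bd$, we have $a>b$ or $c>d$, and by duality we assume $c>d$. If also $a>b$, then $(a-1)c>bd$. In that case apply the induction hypothesis to $(a-1,b,c,d)$, and append $[n]$ if it yields the cover by 1-sets.

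It remains to treat $a\le b$ and $c>d$. Since
$$a(c-d)-(b-a)d=ac-bd>0,$$
the induction hypothesis applies to $(a,\,b-a,\,c-d,\,d)$ with defects $\delta+a$ and $\varepsilon$. Let $N'$ be the number it provides. Put $N=dN'+\varepsilon$, and let $f$ be $N$-flat of arity $n$.

For a minimal 0-set $U$ of $f$, let $f_U$ be the restriction of $f$ to the subsets of $U$. Three facts follow from the definitions.

- (i) The 1-sets of $f_U$ are 1-sets of $f$. In particular they have more than $N'$ elements.
- (ii) A set $V\subseteq U$ is a 0-set of $f_U$ if and only if $\overline U\cup V$ is a 0-set of $f$. Both statements mean $f(U\setminus V)=0$.
- (iii) For every $u\in U$ the set $\overline U\cup\{u\}$ is a 1-set of $f$, because $U\setminus\{u\}$ is not a 0-set.

**Case 1: $f_U$ is $N'$-flat for some minimal 0-set $U$.** Then $f_U$ has one of two covers of $U$.

Suppose it has an $(a,b-a)$-cover by 1-sets with defect $\delta+a$. Pick $a$ distinct coordinates $u$ of multiplicity $a-1$, and append $\overline U\cup\{u\}$ for each of them. The chosen coordinates and those of $\overline U$ now have multiplicity $a$. By (i) and (iii), this is an $(a,b)$-cover by 1-sets of $f$ with defect $\delta$.

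Suppose it has a $(c-d,d)$-cover by 0-sets with defect $\varepsilon$. Replace each of its $c$ entries $V$ by $\overline U\cup V$, and append $d$ copies of $U$. The coordinates of $\overline U$ get multiplicity $c$, and the multiplicities in $U$ grow by $d$. By (ii), this is a $(c,d)$-cover by 0-sets of $f$ with defect $\varepsilon$.

**Case 2: no $f_U$ is $N'$-flat.** By (i) and (ii), every minimal 0-set $U$ contains a set $V$ such that $|V|\le N'$ and $\overline U\cup V$ is a 0-set of $f$.

Choose such pairs $(U_1,V_1),\dots,(U_d,V_d)$ one after another, taking $U_t$ inside the complement of $V_1\cup\dots\cup V_{t-1}$. This is possible because that complement is a 0-set, by flatness. The sets $V_t$ are pairwise disjoint, and their union $V$ has at most $dN'$ elements. Since $n>N$, there is an $\varepsilon$-element set $E$ disjoint from $V$. Consider the list
$$U_1,\ \overline{U_1}\cup V_1,\ \dots,\ U_d,\ \overline{U_d}\cup V_d,\ \overline{V\cup E}.$$
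All its entries are 0-sets, the last one by flatness. In the first $2d$ entries, multiplicities are $d+1$ on $V$ and $d$ elsewhere. So the whole list is a $(d+1,d)$-cover with defect $\varepsilon$. Appending $c-d-1$ copies of $[n]$ gives the required $(c,d)$-cover. ∎

This completes the proof of Theorem 1.

**Remark 10** (not used above). The same argument also gives small fixing sets. Here a set is *fixing* if it meets all 1-sets or meets all 0-sets. In place of $N$-flatness, assume that $f$ is idempotent and has a set $H$ such that

- $H$ meets every 1-set and every 0-set with at most $N$ elements, and
- $H\cup W$ is not fixing whenever $|W|\le N$.

Flat functions satisfy this with $H=\emptyset$. The proofs of Propositions 5 and 7 remain valid if $S$, $U$, $E$ and the $\delta$-element set are chosen outside $H$. So for large $N$, no polymorphism of a template as in Theorem 3 has such an $H$.

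Now take a maximal disjoint family of 1-sets of size at most $N$, and likewise of 0-sets. The union of their members has at most $2MN$ elements and satisfies the first condition. The second condition must fail, so every idempotent polymorphism has a fixing set of size at most $(2M+1)N$.
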